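\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\vv}{\langle v\rangle}
\newcommand{\ww}{\langle w\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\, \mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

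\numberwithin{equation}{section}

\title[Unconditional decay estimates for Boltzmann]{Unconditional decay estimates for the Boltzmann equation away from a center of symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the spatially inhomogeneous Boltzmann equation without cutoff, for very hard potentials ($1<\gamma\le 2$) and any angular singularity $s\in(0,1)$. When $\gamma>\sqrt3$, it is known that spherically symmetric solutions can implode at the origin. We prove that the origin is the only point at which a spherically symmetric solution can become unbounded or lose its polynomial decay in velocity, unless an entire ball around the origin is emptied of gas. The data may be arbitrarily large, and no pointwise bound on the mass, energy, or entropy density is assumed. Away from the origin, these bounds are part of the conclusion. The theorem is local in space, and it also covers cylindrical and planar symmetry.
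\end{abstract}

\maketitle

\section{Introduction}

The density $f(t,x,v)\ge0$ of a dilute gas, with $x,v\in\R^3$, evolves according to the Boltzmann equation
\begin{equation}\label{e:boltzmann}
\partial_t f+v\cdot\nabla_x f=Q(f,f).
\end{equation}
The collision operator acts only in $v$, and is given by
\[
Q(f,g)(v)=\int_{\R^3}\int_{\mathbb S^2}\big(f(v_*')g(v')-f(v_*)g(v)\big)B\dd\sigma\dd v_*,
\]
where
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v_*'=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma,\qquad \cos\theta=\frac{v-v_*}{|v-v_*|}\cdot\sigma .
\]
Throughout, the kernel is of non-cutoff type with a very hard potential:
\begin{equation}\label{e:kernel}
B=|v-v_*|^\gamma\, b(\cos\theta),\qquad b(\cos\theta)\approx\theta^{-2-2s}\one_{\{\theta\le\pi/2\}},\qquad 1<\gamma\le2,\quad 0<s<1 .
\end{equation}
The restriction to $\theta\le\pi/2$ is the usual normalization, since $Q(f,f)$ depends only on $b(\cos\theta)+b(-\cos\theta)$.

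The regularity theory for large solutions of \eqref{e:boltzmann} is conditional. It starts from the assumption that, at every point $(t,x)$,
\begin{equation}\label{e:hydro}
0<m_0\le\int f\dd v\le M_0,\qquad \int f|v|^2\dd v\le E_0,\qquad \int f\log f\dd v\le H_0 .
\end{equation}
The following is known about this assumption.
\begin{itemize}
\item For $\gamma+2s\in(0,2]$, periodic solutions satisfying \eqref{e:hydro} are bounded \cite{Sil}, obey polynomial decay estimates in $v$ \cite{IMS}, and satisfy $C^\infty$ estimates \cite{IS}.
\item Cameron and Snelson \cite{CS} obtained the decay estimates in the range $\gamma+2s>2$. Fern\'andez-Real, Ros-Oton, and Weidner \cite{FRW} proved smoothness for hard potentials under pointwise bounds on the mass, the pressure, and a moment.
\item The bounds \eqref{e:hydro} can fail. For $\gamma\in(\sqrt3,2]$ and every $s\in(0,1)$, Chen, Gualdani, Ji, Sun, and Yang \cite{CGJSY} recently constructed smooth, spherically symmetric solutions whose mass and energy densities blow up at the origin in finite time.
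\end{itemize}
So for these kernels, the question is no longer whether \eqref{e:hydro} always holds, but where it can fail. This article addresses that question for symmetric flows of arbitrary size. We show that at any point off the center of symmetry that has gas on both sides of it, the bounds \eqref{e:hydro} and the decay estimates follow from the conservation laws and the $H$-theorem.

We treat three symmetries at once, indexed by $n\in\{0,1,2\}$:
\begin{itemize}
\item \emph{planar} ($n=0$): $f$ is independent of $x_2$ and $x_3$, and $r=x_1$;
\item \emph{cylindrical} ($n=1$): $f$ is independent of $x_3$, $f(t,Ox,Ov)=f(t,x,v)$ for all rotations $O$ about the $x_3$-axis, and $r=(x_1^2+x_2^2)^{1/2}$;
\item \emph{spherical} ($n=2$): $f(t,Ox,Ov)=f(t,x,v)$ for all $O\in SO(3)$, and $r=|x|$.
\end{itemize}
In each case $f$ is determined by its values at $x=re_1$, which we denote by $f(t,r,v)$. When integrating in $r$, we write $\dd x=r^n\dd r$.

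Fix $T<\infty$ and an interval $I=(r_1,r_2)$ with $0<r_1<r_2<\infty$. By a \emph{classical solution} in the shell $\{r\in I\}$ we mean a $C^2$ solution $f\ge0$ for $0\le t<T$ which, together with its derivatives of order at most two, decays faster than any power of $|v|$, locally uniformly in $(t,r)\in[0,T)\times I$. No uniformity is required as $t\to T$, and no boundary condition is imposed. With the usual abbreviations $f_*=f(v_*)$, $f'=f(v')$, $f'_*=f(v_*')$, the entropy dissipation is
\[
D(f)=\frac14\iiint B\,(f'f_*'-ff_*)\log\frac{f'f_*'}{ff_*}\dd\sigma\dd v_*\dd v .
\]
In place of \eqref{e:hydro}, we use only the integrated bounds
\begin{equation}\label{e:natural}
\sup_{0\le t<T}\int_I\int_{\R^3}f\,(1+|v|^2+\log_+f)\dd v\dd x+\int_0^T\!\!\int_I D(f)\dd x\dd t\le H<\infty .
\end{equation}

\begin{remark}
A constant is called universal if it depends only on $\gamma$, $s$, $b$, $I$, $T$, and $H$. The symbols $\lesssim$ and $\approx$ hide universal constants, unless a further dependence is announced. We write $\vv=(1+|v|^2)^{1/2}$.
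\end{remark}

The main result is the following.

\begin{theorem}\label{t:main}
Assume \eqref{e:kernel}. Let $f$ be a classical solution in $\{r\in I\}$, with planar, cylindrical, or spherical symmetry, that satisfies \eqref{e:natural}. Let $J=[r_3,r_4]\subset I$, and suppose that some gas remains on each side of $J$:
\begin{equation}\label{e:sides}
\liminf_{t\to T}\int_{r_1}^{r_3}\!\!\int_{\R^3} f\dd v\dd x>0,\qquad \liminf_{t\to T}\int_{r_4}^{r_2}\!\!\int_{\R^3} f\dd v\dd x>0 .
\end{equation}
Then for every $q\ge0$,
\begin{equation}\label{e:main}
\sup_{[0,T)\times J\times\R^3}\vv^q f<\infty .
\end{equation}
If $f$ is positive, then its mass density is also bounded below on $[0,T)\times J$, so that all of \eqref{e:hydro} holds there.
\end{theorem}

Nothing is assumed about the behavior of $f$ outside the shell. In particular, a singularity of any strength may be forming at the origin, and sending arbitrarily fast and dense pulses of particles toward $J$.

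In the standard settings, \eqref{e:natural} is automatic. Let $\cM=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $\mathcal H(f)=\iint(f\log(f/\cM)-f+\cM)\dd v\dd x$. A solution on $\R^3$ or $\T^3$ is said to have \emph{finite entropy} if it obeys the $H$-theorem in the form
\[
\mathcal H(f(t))+\int_0^t\!\!\int D(f)\dd x\dd t'\le\mathcal H(f(0))<\infty,\qquad 0\le t<T .
\]

\begin{corollary}\label{c:radial}
Let $f$ be a spherically symmetric classical solution on $[0,T)\times\R^3\times\R^3$ with finite entropy. Let $r_*$ be the supremum of all $r\geq 0$ such that the mass in the ball $B_r$ tends to zero as $t\to T$. Then \eqref{e:main} holds for every compact $J\subset(r_*,\infty)$. Thus, unless a ball around the origin is completely evacuated at time $T$, the origin is the only point near which $\vv^qf$ can blow up.
\end{corollary}

\begin{corollary}\label{c:planar}
Let $f$ be a planar classical solution on $[0,T)\times\T^3\times\R^3$ with finite entropy. Then $\vv^qf$ is bounded on $[0,T)\times\T^3\times\R^3$ for every $q$.
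\end{corollary}

By \cite{CGJSY}, the origin really can be singular. We do not rule out $r_*>0$. The same possibility of a vacuum core is left open in the theory of symmetric compressible Navier--Stokes flows in \cite{HJ}. The bound \eqref{e:main} is qualitative, in that it depends on the solution at some time $t_0<T$, and we do not estimate derivatives. Finally, the condition $\gamma>1$ is used in an essential way, so hard spheres and inverse power laws are not covered.

\subsection{Related work}

Large-data estimates that go beyond mass, energy, and entropy are classical in planar geometry. They rest on an interaction functional introduced by Bony \cite{Bony} for discrete velocity models. For truncated collision kernels, this functional was used by Cercignani \cite{Cer} to construct weak solutions, and by Biryuk, Craig, and Panferov \cite{BCP} and Wynter \cite{Wyn} to construct strong ones. The work closest to ours is the recent preprint of Zhu \cite{Zhu}, which proves unconditional pointwise bounds for hard spheres in one space dimension. It also uses a functional of Bony type and the excess of $f$ over a reference function. Theorem \ref{t:main} differs from these results in allowing a nonintegrable angular singularity and curved geometry, and above all in being local, so that it holds in the presence of a singularity elsewhere.

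The implosions of \cite{CGJSY} were preceded by constructions for the Landau equation \cite{BCGJVY} and the cutoff Boltzmann equation \cite{JSWZZ}, in the same range of $\gamma$. The solutions in \cite{CGJSY} are regular for $x\neq0$ because they stay close to a self-similar profile. We do not know of an earlier result that confines the singularities of a general spherically symmetric solution of \eqref{e:boltzmann}. For the collisionless Einstein--Vlasov system, it is known that a singularity cannot form without one at the center \cite{RRS}.

Several of our tools are borrowed. The coercivity of $Q$ at a contact point comes from \cite{Sil}. The gain of $q^s$ from slow collision partners comes from \cite{IMS,CS}, and a contact estimate without hydrodynamic bounds appears in \cite{GHS}. Level set methods for the non-cutoff equation were developed in \cite{AMSY,OS}. We also use renormalization as in \cite{DL}, and a version of Perthame's moment lemma \cite{Per}.

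\subsection{Proof strategy}

The first step is to show that the total number of collisions in the shell is finite up to time $T$, even with a weight that accounts for grazing collisions (Proposition \ref{p:count}). An interaction functional controls the collisions between particles that cross each other in the $r$ direction, and the entropy dissipation controls the rest. To see collisions at small relative speed, the functional must have a cusp $|v-w|^{\gamma-1}$ in the velocities. The fractional diffusion could be expected to destroy such a functional. It does not, because grazing collisions diffuse velocities along planes, and $|z|^{\gamma-1}$ is subharmonic on every plane in $\R^3$.

The second step is to build a barrier $g=A e^{Ct}Z(t,r)\vv^{-q}$, where $Z$ is infinite outside a smaller shell. Since we have no pointwise lower bound on the density, we cannot let $Z$ depend on the distance to the boundary. Instead, we measure distance by the amount of \emph{tame} gas, meaning gas of bounded speed and bounded phase space density, that lies between a point and the boundary. The barrier then decreases along a trajectory only where there are collision partners available to damp $f$. The first step shows that this coordinate is regular enough in time.

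The third step is a pointwise estimate of $Q(f,f)$ at velocities where $f$ is comparable to $g$ (Proposition \ref{p:Q}). Either the diffusion dominates all the other terms, or $f$ is also comparable to $g$ on a substantial set of nearby velocities, transversal to the first. So the excess $(f-\lambda g)_+$ is produced only at crossings of two particles from a slightly lower level set. The interaction functional bounds these crossings superlinearly, which drives a De Giorgi iteration with no use of averaging lemmas. The smallness needed to start the iteration comes from the first step, because few collisions occur in $[t_0,T)$ when $t_0$ is close to $T$.

\subsection{Organization of the paper}

Section \ref{s:prelim} collects the reduced equation and two facts about $Q$. Section \ref{s:count} bounds the number of collisions. Section \ref{s:break} constructs the barrier and reduces \eqref{e:main} to an improvement statement. Section \ref{s:Q} contains the pointwise estimate of $Q(f,f)$. Section \ref{s:proof} carries out the iteration and finishes the proofs.

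\section{Preliminaries and known results}\label{s:prelim}

Differentiating the symmetry relation gives $r\partial_{x_i}f=(v_i\partial_{v_1}-v_1\partial_{v_i})f$ at $x=re_1$, for $2\le i\le n+1$. Hence \eqref{e:boltzmann} becomes
\[
\cT f=Q(f,f),\qquad \cT=\partial_t+v_1\partial_r+Y\cdot\nabla_v,\qquad Y(r,v)=\frac1r\sum_{i=2}^{n+1}v_i\,(v_ie_1-v_1e_i).
\]
The vector field $\cT$ is divergence free with respect to $\dd t\dd x\dd v$. With $\bar v=(v_1,\dots,v_{n+1})$, we have
\begin{equation}\label{e:T}
\cT\vv=0,\qquad \cT(rv_1)=|\bar v|^2,
\end{equation}
and, for $r,r'\in I$,
\begin{equation}\label{e:Y}
|Y(r,v)-Y(r',w)|\lesssim(|\bar v|+|\bar w|)\big(|v-w|+|r-r'|(\vv+\ww)\big).
\end{equation}

Next we recall the Carleman representation, in which $v'=v+h$ and $v_*'=v+z$, combined with the cancellation lemma of \cite{ADVW}. We write $P_z=\{h\perp z:\ |h|\le|z|\}$.

\begin{lemma}[{\cite[Sections 4 and 5]{Sil}}]\label{l:carleman}
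There are a constant $c_b>0$ and a function $\kappa=\kappa(|z|,|h|)\approx|z|^{\gamma+2s}|h|^{-2-2s}$ such that, for rapidly decaying $f$ and $g\in C^2_b(\R^3)$,
\[
Q(f,g)(v)=\int_{\R^3}f(v+z)\left[\int_{P_z}\big(g(v+h)-g(v)\big)\kappa\dd h+c_b\,g(v)|z|^\gamma\right]\dd z .
\]
The inner integral is a principal value.
\end{lemma}

To exchange the order of integration, we use the identity
\begin{equation}\label{e:swap}
\int_{\R^3}\int_{h\perp z}F\dd h\dd z=\int_{\R^3}\int_{z\perp h}F\,\frac{|z|}{|h|}\dd z\dd h .
\end{equation}

Our substitute for the collision frequency is
\[
\nu(v)=\int_{\R^3}f(v+z)\,k(v,z)\dd z,\qquad k(v,z)=|z|^\gamma\max\Big(1,\frac{|z|}{\vv}\Big)^{2s}.
\]
The weak form of the collision operator is $\int\varphi\,Q(f,g)\dd v=\int g\,\cL\varphi\dd v$, where
\[
\cL\varphi(v)=\iint B\,f_*\,\big(\varphi(v')-\varphi(v)\big)\dd\sigma\dd v_* ,
\]
and the integral over the azimuth of $\sigma$ is taken first. The next lemma bounds $\cL\varphi$ from above. It allows $\varphi$ to have a sharp cusp, provided that $\varphi$ is superharmonic on planes near the cusp.

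\begin{lemma}\label{l:test}
Let $\varphi\in C^2_b(\R^3)$, $m>0$, and $C_*\ge1$. Suppose that $0\le\varphi\le m$, and that for every $v$ and every orthogonal projection $\Pi$ of rank two,
\begin{equation}\label{e:test}
\tr\big(\Pi D^2\varphi(v)\big)+\frac{|\nabla\varphi(v)|^2}{C_*m}\le\frac{C_*m}{\vv^2}.
\end{equation}
Then $\cL\varphi\lesssim C_*m\,\nu$. In particular, $|\cL\varphi|\lesssim\nu$ if $|D^j\varphi|\lesssim\vv^{-j}$ for $j=0,1,2$.
\end{lemma}

\begin{proof}
Fix $v$ and $v_*$, let $R=|v-v_*|$, and regard $F(\sigma)=\varphi(v')$ as a function on $\mathbb S^2$. With $\Pi$ the projection onto $\sigma^\perp$, Young's inequality and \eqref{e:test} give
\[
\Delta_\sigma F=\frac{R^2}4\tr\big(\Pi D^2\varphi(v')\big)-R\,\sigma\cdot\nabla\varphi(v')\le C_*m\Big(1+\frac{R^2}{4\br{v'}^2}\Big).
\]
Let $\theta_0=\min(\pi/2,\vv/R)$. On the cap $\{\theta\le\theta_0\}$ we have $|v'-v|\le\vv/2$, so $\Delta_\sigma F\le C_*m(1+R^2/\vv^2)$ there. Let $\bar F(\theta)$ be the mean of $F$ over the circle of angle $\theta$. By the divergence theorem, $2\pi\sin\theta\,\bar F'(\theta)$ is the integral of $\Delta_\sigma F$ over the cap of angle $\theta$. Therefore
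\[
\bar F(\theta)-\varphi(v)\le C_*m\,\theta^2(1+R^2/\vv^2),\qquad\theta\le\theta_0 .
\]
For $\theta>\theta_0$, the left side is at most $m$. Integrating against $R^\gamma b(\cos\theta)\sin\theta\dd\theta$ gives a bound by $CC_*m\,k(v,v_*-v)$, and we integrate this against $f_*$. For the last statement, apply the first to $C\pm\varphi$.
\end{proof}

We say that $\mu\ge0$ is a \emph{subsolution with source $S$} on $[t_0,t_1]$ if it is locally Lipschitz on $[t_0,t_1]\times I\times\R^3$, decays rapidly in $v$ along with its first derivatives, and for almost every $(t,r)$ satisfies
\begin{equation}\label{e:sub}
\int\varphi\,\cT\mu\dd v\le\int(\mu\,\cL\varphi+S\varphi)\dd v\qquad\text{for all nonnegative }\varphi\in C^2_b(\R^3).
\end{equation}
The operator $\cL$ is always the one built from the solution $f$. In particular, $f$ itself is a subsolution with source $0$.

\section{Counting collisions}\label{s:count}

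From now on, $f$ is as in Theorem \ref{t:main}. Splitting the velocities according to whether $|v|>R$, or $f>\lambda$, or neither, we see from \eqref{e:natural} that for $E\subset I$ and $R,\lambda\ge2$,
\begin{equation}\label{e:equi}
\sup_{t<T}\int_E\int f\vv\dd v\dd x\lesssim\frac1R+\frac R{\log\lambda}+\lambda R^4|E| .
\end{equation}
So the left side tends to zero with $|E|$.

Define
\[
\omega(v,w)=\frac{\vv\ww}{\vv^2+\ww^2}\approx\frac{\min(\vv,\ww)}{\max(\vv,\ww)},
\]
and, for a nonnegative function $\mu$ of $v$,
\[
X(\mu)=\iint\mu(v)\mu(w)\,\omega(v,w)\,(v_1-w_1)^2|v-w|^{\gamma-2}\dd v\dd w .
\]
This quantity counts the collisions between particles that have comparable speeds and cross each other in the $r$ direction. Note that $X(f)\le\int f\nu\dd v$.

\subsection{The interaction functional}

\begin{lemma}\label{l:interaction}
Let $\chi:I\to[0,1]$ be Lipschitz with compact support, and let $\mu$ be a subsolution on $[t_0,t_1]$ with source $S\ge0$. Set $M=\sup_{t\in[t_0,t_1]}\int_{\supp\chi}\int\mu\vv\dd v\dd x$. Then
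\[
\iint\chi X(\mu)\dd x\dd t\lesssim M\left(\iint\mu(t_0)+\iiint\chi\,(\mu\nu+S)+(1+\|\chi'\|_\infty)\iiint\mu\br{\bar v}\right),
\]
where the triple integrals are over $[t_0,t_1]\times I\times\R^3$. The implied constant does not depend on $\chi$.
\end{lemma}

\begin{proof}
Let $a=\gamma-1\in(0,1]$ and $\eta\in(0,1)$, and let $\psi:\R\to[-1,1]$ be smooth, odd, and nondecreasing. For two phase points $(r,v)$ and $(r',w)$, write
\[
z=v-w,\qquad\varrho=\big(|z|^2+(r-r')^2+\eta^2\big)^{1/2},\qquad\Xi=\varrho^a+\eps\,\psi(r-r')\,z_1\varrho^{a-1}.
\]
For every projection $\Pi$ of rank two,
\[
\tr(\Pi D_v^2\varrho^a)=a\varrho^{a-2}\Big(2-(2-a)\frac{|\Pi z|^2}{\varrho^2}\Big)\ge a^2\varrho^{a-2}.
\]
So we can fix a small universal $\eps>0$ such that
\begin{equation}\label{e:Xi}
\tr(\Pi D^2_v\Xi)\ge\tfrac12a^2\varrho^{a-2},\qquad|\nabla_v\Xi|\lesssim\varrho^{a-1},\qquad|\Xi|\lesssim\varrho^a\lesssim\vv+\ww .
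\end{equation}
Now set
\[
\Psi=\omega(v,w)\big[C_0(\vv+\ww)-\Xi\big],\qquad\Phi=\min\big(\chi(r),\chi(r')\big)\,\Psi,
\]
with $C_0$ so large that $0\le\Psi\lesssim\min(\vv,\ww)$. Both functions are symmetric under the exchange of $(r,v)$ and $(r',w)$. We will differentiate
\[
\mathcal B(t)=\iiiint\mu(t,r,v)\,\mu(t,r',w)\,\Phi\dd v\dd w\dd x\dd x' .
\]

We start with the collision terms. We have $|D_v^j\omega|\lesssim\omega\vv^{-j}$ for $j\le2$, and $\omega\varrho^a\lesssim\ww$. Together with \eqref{e:Xi} and Young's inequality for the cross term $\nabla_v\omega\otimes\nabla_v\Xi$, this gives
\[
\tr(\Pi D_v^2\Psi)\le-\tfrac14a^2\omega\varrho^{a-2}+C\ww\vv^{-2},\qquad|\nabla_v\Psi|^2\lesssim\ww\big(\omega\varrho^{a-2}+\ww\vv^{-2}\big).
\]
So, as a function of $v$, $\Psi$ satisfies \eqref{e:test} with $m=C\ww$ and a universal $C_*$. By Lemma \ref{l:test}, $\cL\Psi\lesssim\ww\,\nu(v)$. By \eqref{e:sub} and symmetry, the terms of $\mathcal B'$ in which $\cT$ falls on one of the factors $\mu$ add up to at most $CM\iint\chi(\mu\nu+S)\dd v\dd x$.

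The remaining part of $\mathcal B'$ is the integral of $\mu(t,r,v)\mu(t,r',w)$ against
\[
\big(v_1\partial_r+w_1\partial_{r'}+Y(r,v)\cdot\nabla_v+Y(r',w)\cdot\nabla_w\big)\Phi ,
\]
which vanishes unless $r,r'\in\supp\chi$. This vector field annihilates $\vv$, $\ww$, and $\omega$. When it falls on $\psi$, it produces the negative term
\begin{equation}\label{e:crossing}
-\eps\min\big(\chi(r),\chi(r')\big)\,\psi'(r-r')\,\omega\,z_1^2\varrho^{a-1}.
\end{equation}
There are three other contributions.
\begin{itemize}
\item The derivative of the cutoff gives at most $\|\chi'\|_\infty(|v_1|+|w_1|)\Psi$.
\item The dependence of $\varrho$ on $r-r'$ gives at most $C\omega|z_1|\varrho^{a-1}\lesssim\omega\varrho^a$.
\item The dependence of $\Xi$ on $z$ gives at most $C\omega\varrho^{a-1}|Y(r,v)-Y(r',w)|$. Since $\varrho^{a-1}|z|\le\varrho^a$ and $\varrho^{a-1}|r-r'|\lesssim1$, \eqref{e:Y} bounds this by $C\omega(\vv+\ww)(|\bar v|+|\bar w|)$.
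\end{itemize}
All three are bounded by $C(1+\|\chi'\|_\infty)(\br{\bar v}\ww+\vv\br{\bar w})$.

We integrate in time, using $\mathcal B(t_1)\ge0$ and $\mathcal B(t_0)\lesssim M\iint\mu(t_0)$. This bounds the integral of the absolute value of \eqref{e:crossing} by the right side of the lemma, uniformly in $\psi$ and $\eta$. Finally, let $\psi'$ concentrate to $2\delta_0$ and let $\eta\to0$. Since $a-1=\gamma-2$ and $r^n\approx1$ on $I$, Fatou's lemma gives the result.
\end{proof}

\subsection{Collisions that are not crossings}

The use of entropy dissipation to control collisions with $v_1\approx v_{*1}$ goes back to Cercignani \cite{Cer}. The second half of the next proof is the standard dyadic argument for fractional Hardy inequalities, as in \cite{Dyda}.

\begin{lemma}\label{l:entropy}
At every $(t,r)$, there holds $\int f\nu\dd v\lesssim D(f)+X(f)$.
\end{lemma}

\begin{proof}
Write $R=|v-v_*|$. The involution $(v,v_*,\sigma)\mapsto(v',v_*',(v-v_*)/R)$ preserves the measure $B\dd\sigma\dd v_*\dd v$. Let $\tilde E$ be the image of a set $E$ under this map. From
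\[
ff_*\le2f'f_*'+2\big(\sqrt{f'f_*'}-\sqrt{ff_*}\big)^2
\]
and the elementary inequality $4(\sqrt y-\sqrt{y'})^2\le(y-y')\log(y/y')$, we get
\begin{equation}\label{e:balance}
\int_EB\,ff_*\le2D(f)+2\int_{\tilde E}B\,ff_* .
\end{equation}
We need to bound the two finite quantities
\[
\cN=\iint ff_*R^\gamma\dd v\dd v_*,\qquad\cK=\iint ff_*R^{\gamma+2s}\vv^{-2s}\dd v\dd v_* .
\]

Let $\eta\in(0,1/4)$. Call a pair $(v,v_*)$ \emph{bad} if $\omega(v,v_*)(v_1-v_{*1})^2<\eta^3R^2$. The other pairs contribute at most $\eta^{-3}X(f)$ to $\cN$. If $(v',v_*')$ is bad, then $|\sigma_1|<\eta$ or $\omega(v',v'_*)<\eta$. In the second case, one of $v',v_*'$ lies in the ball of radius $4\eta R$ about the origin. So for fixed $(v,v_*)$, the set of $\sigma$ for which $(v',v_*')$ is bad has measure $\lesssim\eta$. Taking $E=\{(v,v_*)\text{ is bad},\ \theta\ge\pi/4\}$ in \eqref{e:balance}, we obtain
\[
\cN\lesssim\eta^{-3}X(f)+D(f)+\eta\,\cN .
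\]
With $\eta$ small, this gives $\cN\lesssim D(f)+X(f)$.

Next, let $\Lambda\ge4$ and $E=\{\Lambda\vv\le|v'-v|\le2\Lambda\vv\}$. If $R\ge4\Lambda\vv$, the integral of $B\one_E$ in $\sigma$ is comparable to $R^{\gamma+2s}(\Lambda\vv)^{-2s}$. Hence
\[
\cK\lesssim\Lambda^{2s}\Big(\cN+\int_EB\,ff_*\Big).
\]
On $\tilde E$ we have $\Lambda\br{v'}\le|v'-v|$, so that $|v'-v|\approx\vv$ and $|v'|\lesssim\vv/\Lambda$. For fixed $(v,v_*)$, the corresponding set of $\sigma$ has measure $\lesssim(\vv/\Lambda R)^2$, and on this set $b\lesssim(R/\vv)^{2+2s}$. Therefore $\int_{\tilde E}Bff_*\lesssim\Lambda^{-2}\cK$, and \eqref{e:balance} gives
\[
\cK\lesssim\Lambda^{2s}\big(\cN+D(f)\big)+\Lambda^{2s-2}\cK .
\]
Since $s<1$, the last term is absorbed when $\Lambda$ is large.
\end{proof}

\subsection{The number of collisions is finite}

\begin{proposition}\label{p:count}
For every interval $I'\Subset I$,
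\[
\int_0^T\!\!\int_{I'}\int_{\R^3}f\nu\dd v\dd x\dd t\le C,
\]
where $C$ depends only on $I'$ and universal constants.
\end{proposition}

\begin{proof}
For $t_1<T$ and $\chi$ as in Lemma \ref{l:interaction}, the quantity $\cN_\chi=\int_0^{t_1}\!\iint\chi f\nu$ is finite. Lemma \ref{l:entropy} and Lemma \ref{l:interaction}, with $\mu=f$ and $S=0$, give
\[
\cN_\chi\lesssim1+M\big(\cN_\chi+1+\|\chi'\|_\infty\big).
\]
By \eqref{e:equi}, $M$ is as small as we like if the support of $\chi$ is short enough. For such $\chi$, we get $\cN_\chi\lesssim1+\|\chi'\|_\infty$ uniformly in $t_1$. Finitely many such cutoffs cover $I'$.
\end{proof}

\section{Breakthrough argument}\label{s:break}

\subsection{The tame part of the gas}

Let $\beta(y)=y/(1+y)$, and define
\[
\Theta=\vv^{-8}\beta(f),\qquad\vartheta_0=\int\Theta\dd v,\qquad\vartheta_1=\int v_1\Theta\dd v .
\]
Note that $\Theta\le\min(f,\vv^{-8})$, so $\vartheta_0$ and $\vartheta_1$ are bounded. They satisfy
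\begin{equation}\label{e:tame}
\partial_t(r^n\vartheta_0)+\partial_r(r^n\vartheta_1)=r^n\cP,\qquad\cP=\int\vv^{-8}\beta'(f)\,Q(f,f)\dd v .
\end{equation}

\begin{lemma}\label{l:production}
For every $I'\Subset I$, we have $\cP\in L^1((0,T)\times I')$.
\end{lemma}

\begin{proof}
Since $\beta$ is concave and increasing, Lemma \ref{l:carleman} gives
\[
\beta'(f)\,Q(f,f)\ge Q(f,\beta(f))-c_b\,\beta(f)\int f(v+z)|z|^\gamma\dd z .
\]
Multiply by $\vv^{-8}$ and integrate. Using the weak form, Lemma \ref{l:test}, and $\beta(f)\le f$, we get $\cP\ge-C\int f\nu\dd v$. By Proposition \ref{p:count}, the negative part of $\cP$ is integrable on $(0,T)\times I''$ for every $I''\Subset I$. By \eqref{e:tame}, $\int_0^{t_1}\!\int\chi\cP\dd x\dd t$ is bounded uniformly in $t_1<T$ for every Lipschitz cutoff $\chi$. So the positive part is integrable as well.
\end{proof}

\subsection{The barrier}

By \eqref{e:equi}, we can choose $I'=(r_1',r_2')\Subset I$ containing $J$ such that \eqref{e:sides} holds with $r_1',r_2'$ in place of $r_1,r_2$. The splitting that gave \eqref{e:equi} also gives
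\[
\int_E\int f\dd v\dd x\lesssim\frac1{R^2}+\frac1{\log\lambda}+\lambda R^8\int_E\vartheta_0\dd x .
\]
Hence there is $m_*>0$ such that, for all $t$ close to $T$,
\begin{equation}\label{e:mstar}
\int_{r_1'}^{r_3}\vartheta_0\dd x\ge3m_*,\qquad\int_{r_4}^{r_2'}\vartheta_0\dd x\ge3m_* .
\end{equation}
Let $e(t)=\int_{I'}|\cP|\dd x+\sup_{[0,T)\times I}r^n|\vartheta_1|$. This function is continuous on $[0,T)$, and it is integrable by Lemma \ref{l:production}. We consider times $t_0<T$ so close to $T$ that \eqref{e:mstar} holds on $[t_0,T)$ and $\int_{t_0}^Te\le m_*$. On $[t_0,T)\times I'$, define
\[
\zeta_-(t,r)=\int_{r_1'}^r\vartheta_0\dd x-m_*-\int_{t_0}^te,\qquad\zeta_+(t,r)=\int_r^{r_2'}\vartheta_0\dd x-m_*-\int_{t_0}^te .
\]
These functions are $C^1$ and bounded, and both are at least $m_*$ on $[t_0,T)\times J$. The set $\cO=\{\zeta_->0,\ \zeta_+>0\}$ stays away from the endpoints of $I'$. By \eqref{e:tame} and the choice of $e$,
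\begin{equation}\label{e:zeta}
\cT\zeta_\mp\le\pm r^n(v_1\vartheta_0-\vartheta_1)\le r_2^n\int\Theta(v+z)\,|z|\dd z .
\end{equation}

It is enough to prove \eqref{e:main} for large $q$. Fix $q\ge q_0$, and let $N$ and $C_1$ be the constants given by Proposition \ref{p:Q} below, where $q_0$ is also specified. For $A>0$, our barrier is
\[
g(t,r,v)=A\,e^{2C_1t}\,Z(t,r)\,\vv^{-q},\qquad Z=\zeta_-^{-N}+\zeta_+^{-N}\quad\text{on }\cO,
\]
with $Z=g=+\infty$ outside $\cO$. Note that $Z$ is bounded below by a positive constant. Since $\zeta_\pm^{-1}\le Z^{1/N}$, \eqref{e:zeta} implies
\begin{equation}\label{e:Tg}
\cT g\ge g\Big(2C_1-K\int\Theta(v+z)|z|\dd z\Big)\quad\text{on }\cO,\qquad K:=\max\big(1,\,Nr_2^nZ^{1/N}\big).
\end{equation}
We always take $A$ so large that
\begin{equation}\label{e:A}
AZ\ge K^N\quad\text{on }\cO,\qquad\text{and}\qquad f\le g/2\quad\text{at }t=t_0 .
\end{equation}

The heart of the proof is the following statement, which is proved in Section \ref{s:proof}.

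\begin{proposition}\label{p:improve}
There is $t_0<T$ with the following property. If $A$ satisfies \eqref{e:A}, and $f\le g$ on $[t_0,t_1]$ for some $t_1<T$, then $f\le\frac34g$ on $[t_0,t_1]$.
\end{proposition}

Let us check that this implies \eqref{e:main}. The function $1/Z$ is continuous, and $f$ decays rapidly in $v$. So $t\mapsto\sup_{r,v}f/g$ is continuous on $[t_0,T)$. It starts at or below $1/2$, and by Proposition \ref{p:improve} there is no first time at which it equals $1$. Thus $f\le g$ on $[t_0,T)$. Since $Z\le2m_*^{-N}$ on $J$, and $f$ is classical on $[0,t_0]$, \eqref{e:main} follows.

\section{Estimating $Q(f,f)$}\label{s:Q}

In this section $t$ and $r$ are fixed, and all functions depend only on velocity. We assume that
\[
0\le f\le g,\qquad g(v)=\bar A\,\vv^{-q},
\]
for some $\bar A>0$. Constants may depend on $q$ unless we say otherwise, but never on $\bar A$. No hydrodynamic bound is used.

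Let $\lambda\in[1/2,1]$ and $\delta\in(0,1/4]$. Define
\[
u=(\lambda g-f)_+,\qquad\cF=\{f>(\lambda-\delta)g\}.
\]
We think of $\cF$ as the set of \emph{filled} velocities. At a point $v$ where $f(v)>\lambda g(v)$, we will estimate
\begin{equation}\label{e:W}
\cW(v)=\lambda\,Q(f,g)(v)-\int f(v+z)\int_{P_z}u(v+h)\,\kappa\dd h\dd z,
\end{equation}
which is the value of $Q(f,\min(f,\lambda g))$ at $v$. The estimate is in terms of the rate at which a particle of velocity $v$ crosses nearby filled velocities,
\[
\Gamma(v)=\int_{|h|\le\vv/4}(g\one_\cF)(v+h)\,h_1^2|h|^{\gamma-2}\dd h .
\]

\begin{proposition}\label{p:Q}
There is $q_0$, depending only on $\gamma$, $s$, and $b$, such that for each $q\ge q_0$ there are constants $N,C_1\geq 1$ with the following property. If $K\ge1$, $\bar A\ge K^N$, and $f(v)>\lambda g(v)$, then
\[
\frac{\cW(v)}{g(v)}+K\int\Theta(v+z)|z|\dd z\le-\frac12\nu(v)+C_1+C_1\delta^{-C_1}\Gamma(v).
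\]
\end{proposition}

We fix $v$ and omit it from the notation where possible. The source of coercivity is the good term
\[
\cG=\frac1{g(v)}\int f(v+z)\int_{P_z\cap\{|h|\le\vv/4\}}u(v+h)\,\kappa\dd h\dd z\ \ge0 .
\]
It is finite, because $u$ vanishes near $v$. We also need the analogue of $\Gamma$ with no restriction on direction,
\[
\Gamma_0=\int_{|h|\le\vv/4}(g\one_\cF)(v+h)\,|h|^\gamma\dd h .
\]

\subsection{Slow and fast partners}

For a large number $L$, call a velocity \emph{slow} if it lies in $\cS=\{w:\ww<\vv/L\}$. Split $\nu=\nu_{\rm sl}+\nu_{\rm f}$ according to whether $v+z\in\cS$ or not.

\begin{lemma}\label{l:slow}
If $q\ge q_0$ and $L$ is large depending on $q$, then
\[
\cW/g(v)\le-\nu+C\nu_{\rm f}-\cG .
\]
\end{lemma}

\begin{proof}
Let $q\ge16$ and $L\ge4\sqrt q$. In this proof, the constants $c$ and $C_0$ are independent of $q$ and $L$. We use one geometric fact twice. If $v+y\in\cS$, then $\vv/2\le|y|\le2\vv$, and every $y'\perp y$ satisfies $|v\cdot y'|=|(v+y)\cdot y'|\le|y'|\vv/L$. Hence
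\begin{equation}\label{e:perp}
g(v+y')\le g(v)\Big(1+\frac{|y'|^2}{2\vv^2}\Big)^{-q/2}\qquad\text{if }v+y\in\cS,\quad y'\perp y,\quad|y'|\ge\frac{4\vv}L .
\end{equation}

Expand $\cW$ by Lemma \ref{l:carleman}. The part of the $u$ integral with $|h|\le\vv/4$ equals $-g(v)\cG$. We discard the rest of that integral, except in the last case below.

Suppose first that $v+z\in\cS$, so that $k(v,z)\approx\vv^\gamma$. By \eqref{e:perp}, $g(v+h)\le g(v)$ for all $h\in P_z$ with $|h|\ge4\vv/L$. Moreover, $g(v+h)\le\frac45g(v)$ on the annulus $\vv/\sqrt q\le|h|\le2\vv/\sqrt q$, over which the integral of $\kappa$ is comparable to $q^s\vv^\gamma$. By Taylor's formula and the symmetry $h\mapsto-h$, the disc $|h|\le4\vv/L$ contributes at most $C(q)L^{2s-2}g(v)\vv^\gamma$. We choose $L$ so that $C(q)L^{2s-2}\le1$. Including the term with $c_b$, the slow partners contribute at most
\[
-(cq^s-C_0)\,g(v)\,\nu_{\rm sl}.
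\]

Suppose next that $v+z\notin\cS$ and $v+h\notin\cS$. For $|h|\le\vv/4$, we use Taylor's formula and symmetry again. For larger $h$, we use $g(v+h)\le L^qg(v)$. Including the term with $c_b$, these pairs contribute at most $Cg(v)\nu_{\rm f}$.

Finally, suppose that $v+z\notin\cS$ and $v+h\in\cS$, so that $\vv/2\le|h|\le2\vv$. Here we keep $u$, and use $\lambda g-u\le f$ at $v+h$. By \eqref{e:swap}, the contribution is at most
\[
C_0\int_{v+h\in\cS}f(v+h)\,|h|^{-3-2s}\int_{z\perp h,\ |z|\ge|h|}g(v+z)\,|z|^{1+\gamma+2s}\dd z\dd h .
\]
By \eqref{e:perp}, $g(v+z)\le g(v)(1+|z|^2/2\vv^2)^{-4}$ in the inner integral. Since $3+\gamma+2s<8$, that integral is at most $C_0g(v)\vv^{3+\gamma+2s}$. So this case contributes at most $C_0g(v)\nu_{\rm sl}$.

For $q_0$ large, the total coefficient of $g(v)\nu_{\rm sl}$ is at most $-1$. Writing $\nu_{\rm sl}=\nu-\nu_{\rm f}$ finishes the proof.
\end{proof}

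From now on, $L$ is fixed as in this lemma.

\subsection{The good term and filled planes}

The next lemma says that $\cG$ dominates any multiple of the collision frequency, unless many velocities near $v$ are filled. Let $\alpha=1+5/(2s)$.

\begin{lemma}\label{l:filled}
Let $p$ be a function such that, for some $P>0$,
\begin{equation}\label{e:p}
0\le p(z)\le f(v+z),\qquad p(z)\le P\,g(v)\,(1+|z|/\vv)^{-8}.
\end{equation}
Then for every $\Lambda\ge1$,
\[
\Lambda\int p(z)\,k(v,z)\dd z\le\frac14\cG+CP\,(\Lambda/\delta)^\alpha\,\Gamma_0 .
\]
If $p$ is supported in $\{|z_1|\le|z|/2\}$, the same holds with $\Gamma$ in place of $\Gamma_0$.
\end{lemma}

\begin{proof}
Let $\eps\in(0,1/4]$, and set
\[
\ell(z)=\eps\min(|z|,\vv),\qquad H_z=\{h\perp z:\ \ell(z)/2\le|h|\le\ell(z)\}.
\]
On $H_z$ we have $\kappa\approx\eps^{-2s}k\,\ell^{-2}$. If $h\in H_z$ and $v+h\notin\cF$, then $u(v+h)\ge\delta g(v+h)\gtrsim\delta g(v)$. Since $H_z$ has area comparable to $\ell^2$,
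\[
k(v,z)\lesssim\frac{\eps^{2s}}{\delta\,g(v)}\int_{H_z}u(v+h)\,\kappa\dd h+\frac{k(v,z)}{\ell(z)^2}\int_{H_z}\one_\cF(v+h)\dd h .
\]
We integrate this against $p$. The first term gives at most $C\delta^{-1}\eps^{2s}\cG$. By \eqref{e:swap} and \eqref{e:p}, the second gives at most
\[
CP\,g(v)\int_{|h|\le\vv/4}\frac{\one_\cF(v+h)}{|h|^3}\int_{z\perp h,\ \ell(z)\le2|h|}\frac{k(v,z)\,|z|}{(1+|z|/\vv)^8}\dd z\dd h .
\]
If $2|h|<\eps\vv$, the inner integral is over $|z|\le2|h|/\eps$, where $k=|z|^\gamma$. Otherwise, it is at most $C\vv^{3+\gamma}$. In both cases it is at most $C(|h|/\eps)^{3+\gamma}$. As $g(v)\approx g(v+h)$, we conclude that
\[
\int p\,k\dd z\lesssim\delta^{-1}\eps^{2s}\cG+P\eps^{-5}\Gamma_0 .
\]
The first claim follows by choosing $\eps^{2s}=c\delta/\Lambda$ with $c$ small.

If $|z_1|\le|z|/2$, the projection of $e_1$ onto $z^\perp$ has length at least $\sqrt3/2$. So $|h_1|\ge|h|/2$ on at least half of $H_z$. We repeat the argument with $H_z$ replaced by this subset, on which $|h|^\gamma\le4h_1^2|h|^{\gamma-2}$.
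\end{proof}

The filled velocities are themselves collision partners. This lets us remove those that do not cross $v$.

\begin{lemma}\label{l:transversal}
For every $\Lambda\ge1$, there holds $\Lambda\Gamma_0\le\frac14\cG+C(\Lambda/\delta)^\alpha\,\Gamma$.
\end{lemma}

\begin{proof}
The part of $\Gamma_0$ with $|h_1|\ge|h|/2$ is at most $4\Gamma$. Since $g\one_\cF\le4f$, the other part is at most $4\int pk\dd z$, where $p(z)$ is the restriction of $f(v+z)$ to $\{|z|\le\vv/4,\ |z_1|\le|z|/2\}$. This function satisfies \eqref{e:p} with $P\lesssim1$, so the second statement of Lemma \ref{l:filled} applies.
\end{proof}

\subsection{The cost of localization}

We now bound the error that \eqref{e:Tg} produces. Let
\[
N=2\alpha+\frac q{\gamma-1}.
\]

\begin{lemma}\label{l:cost}
If $K\ge1$ and $\bar A\ge K^N$, then
\[
K\int\Theta(v+z)|z|\dd z\le\frac12\nu+C+\frac14\cG+C\delta^{-\alpha}\Gamma_0 .
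\]
\end{lemma}

\begin{proof}
Let $p(z)=\Theta(v+z)\le\min(f(v+z),\br{v+z}^{-8})$, and let $V=(2K)^{1/(\gamma-1)}\ge2K$. For $|z|\ge V$ we have $K|z|\le|z|^\gamma/2$, so these $z$ contribute at most $\nu/2$. The ball $|z|\le1/V$ contributes at most $CKV^{-4}\le C$.

It remains to consider $1/V\le|z|\le V$. If $\vv\ge2V$, then $p\le V^{-8}$ in this region, and the contribution is again at most $CKV^{-4}$. If $\vv\le2V$, we use $K|z|\le2K^2|z|^\gamma\le 2K^2k(v,z)$. The function $p$ satisfies \eqref{e:p} with
\[
P=\frac C{g(v)}\lesssim\frac{V^q}{\bar A}\lesssim K^{-2\alpha}.
\]
Lemma \ref{l:filled} with $\Lambda=2K^2$ then gives the last two terms.
\end{proof}

\subsection{Completing the estimate}

\begin{proof}[Proof of Proposition \ref{p:Q}]
The function $p(z)=f(v+z)\one_{\{v+z\notin\cS\}}$ satisfies \eqref{e:p} with $P\lesssim1$. Indeed, $p\le L^qg(v)$ everywhere, and $p(z)\le g(v)(2\vv/|z|)^q$ for $|z|\ge2\vv$. So Lemma \ref{l:filled} bounds the term $C\nu_{\rm f}$ in Lemma \ref{l:slow} by $\frac14\cG+C\delta^{-\alpha}\Gamma_0$. Adding Lemma \ref{l:cost}, we have
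\[
\frac{\cW}{g(v)}+K\int\Theta(v+z)|z|\dd z\le-\frac12\nu+C-\frac12\cG+C\delta^{-\alpha}\Gamma_0 .
\]
By Lemma \ref{l:transversal}, the last term is at most $\frac14\cG+C\delta^{-\alpha(\alpha+1)}\Gamma$.
\end{proof}

\section{Level set iteration and conclusion of the proof}\label{s:proof}

We return to the barrier $g$ of Section \ref{s:break}, and assume that \eqref{e:A} holds and $f\le g$ on $[t_0,t_1]$. In this section, constants may depend on $q$ and $I'$, but not on $t_0$, $t_1$, or $A$. For $j\ge0$, set
\[
\lambda_j=\frac34-2^{-j-2},\qquad\delta_j=2^{-j-3},\qquad\mu_j=(f-\lambda_jg)_+,
\]
and let $\mu_{-1}=f$. The function $\vv^{q+1}f$ is bounded on $[t_0,t_1]\times I'\times\R^3$. So for $j\ge0$, $\mu_j$ is Lipschitz, with compact support in $\cO\times\R^3$. We extend it by zero to all $r\in I$. By \eqref{e:A}, it vanishes at $t=t_0$.

\begin{lemma}\label{l:levels}
For $j\ge0$, the function $\mu_j$ is a subsolution with source $S_j-\frac12\mu_j\nu$, where $S_j\ge0$ vanishes for $r\notin I'$ and
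\begin{equation}\label{e:source}
\int S_j\dd v\le C^{j+1}X(\mu_{j-1}).
\end{equation}
\end{lemma}

\begin{proof}
Fix $(t,r)\in\cO$, and use the notation of Section \ref{s:Q} with $\lambda=\lambda_j$, $\delta=\delta_j$, and $\bar A=Ae^{2C_1t}Z$. Let $E=\{v:f>\lambda g\}$, a bounded open set. Almost everywhere,
\[
\cT\mu_j=\one_E\big(Q(f,f)-\lambda\cT g\big).
\]
Let $Q^\tau$ be the collision operator restricted to angles $\theta\ge\tau$. Since $f=\lambda g+\mu_j-u$,
\[
Q^\tau(f,f)=Q^\tau(f,\mu_j)+\lambda Q^\tau(f,g)-Q^\tau(f,u).
\]
Outside $E$ we have $\mu_j=0$, so $Q^\tau(f,\mu_j)\ge0$ there. On $E$ we have $u=0$, so $Q^\tau(f,u)$ consists only of its gain part, which increases to the double integral in \eqref{e:W} as $\tau\to0$. Multiply by a nonnegative $\varphi\in C^2_b$, integrate over $E$, use the weak form of $Q^\tau(f,\mu_j)$, and let $\tau\to0$. The terms without $u$ converge because $f$, $g$, and $\varphi$ are $C^2$. We obtain
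\[
\int\varphi\,\cT\mu_j\dd v\le\int\mu_j\,\cL\varphi\dd v+\int_E\varphi\,(\cW-\lambda\cT g)\dd v .
\]
By \eqref{e:A}, Proposition \ref{p:Q} applies with the number $K$ from \eqref{e:Tg}. As $\lambda\in[1/2,1]$, these two estimates give
\[
\cW-\lambda\cT g\le-\tfrac12g\nu+C_1\delta_j^{-C_1}g\,\Gamma\qquad\text{on }E .
\]
Since $\mu_j\le g\one_E$, the first claim holds with $S_j=C_1\delta_j^{-C_1}g\,\Gamma\,\one_E$.

On $\cF\supset E$, we have $g\le\mu_{j-1}/\delta_j$. Also, $\omega(v,v+h)\approx1$ for $|h|\le\vv/4$. Inserting these facts in the definition of $\Gamma$ gives \eqref{e:source}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:improve}]
Let $U_j=\int_{t_0}^{t_1}\!\iint S_j\dd v\dd x\dd t$. Taking $\varphi=1$ in \eqref{e:sub} and integrating, we find
\begin{equation}\label{e:mass}
\sup_{t\in[t_0,t_1]}\iint\mu_j\dd v\dd x+\iiint\mu_j\nu\lesssim U_j .
\end{equation}
Next, take $\varphi=r_2-rv_1/\vv\ge0$. By \eqref{e:T}, $\cT\varphi=-|\bar v|^2/\vv$, and by Lemma \ref{l:test}, $\cL\varphi\lesssim\nu$. Together with \eqref{e:mass}, this gives
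\[
\iiint\mu_j\frac{\br{\bar v}^2}{\vv}\lesssim U_j .
\]
Since $\mu_j\le f$, the energy bound in \eqref{e:natural} and the Cauchy--Schwarz inequality imply
\[
\sup_{t\in[t_0,t_1]}\iint\mu_j\vv\lesssim U_j^{1/2},\qquad\iiint\mu_j\br{\bar v}\le\Big(\iiint\mu_j\frac{\br{\bar v}^2}{\vv}\Big)^{1/2}\Big(\iiint\mu_j\vv\Big)^{1/2}\lesssim U_j^{3/4}.
\]
We apply Lemma \ref{l:interaction} to $\mu_j$, with source $S_j$ and a fixed cutoff $\chi$ equal to $1$ on $I'$. The result is
\[
\iint X(\mu_j)\dd x\dd t\lesssim U_j^{1/2}\big(U_j+U_j^{3/4}\big).
\]
By \eqref{e:source}, there is therefore a constant $C_2\ge2$ such that
\[
U_{j+1}\le C_2^{\,j+1}\big(U_j^{5/4}+U_j^{3/2}\big),\qquad U_0\le C_2\int_{t_0}^T\!\!\int_{I'}\int f\nu\dd v\dd x\dd t .
\]
By Proposition \ref{p:count}, we can choose $t_0$ so close to $T$ that the last quantity is at most $\eps_0:=(2C_2^5)^{-4}$. This choice does not depend on $A$ or $t_1$. By induction, $U_j\le\eps_0C_2^{-4j}$ for all $j$. Now \eqref{e:mass} shows that $(f-\frac34g)_+$ vanishes on $[t_0,t_1]$.
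\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We showed in Section \ref{s:break} that Proposition \ref{p:improve} implies \eqref{e:main}. It remains to bound the mass density from below when $f>0$. By \eqref{e:equi}, condition \eqref{e:sides} still holds if $J$ is slightly enlarged. So there is $\eta\in(0,1)$ such that, for every $x_0=re_1$ with $r\in J$, we have $f\le C\vv^{-8}$ on $[0,T)\times B_\eta(x_0)\times\R^3$.

We work in the original variables. Let $\eta'=\eta/(2+2T)$, and choose $\psi_0\in C_c^\infty(B_{\eta'}\times B_{\eta'})$ with $0\le\psi_0\le1$ and $\psi_0=1$ near the origin. Set
\[
\phi(t,x,v)=c\,e^{-\Lambda t}\Big(\psi_0(x-x_0-tv,v)-\frac14-\frac t{4T}\Big),
\]
where $c>0$ is so small that $f>\phi$ at $t=0$. Suppose that $\phi$ touches $f$ from below at some first time. The contact point has $|x-x_0|<\eta$ and $|v|<1$, and there
\[
Q(f,f)\le(\partial_t+v\cdot\nabla_x)\phi=-\Lambda f-\frac{c\,e^{-\Lambda t}}{4T}.
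\]
On the other hand, we can use Lemma \ref{l:carleman} with $f\ge\phi$ for $|h|\le\eps$ and $f\ge0$ for $|h|>\eps$. This gives
\[
Q(f,f)\ge-C\eps^{2-2s}c\,e^{-\Lambda t}-C\eps^{-2s}f ,
\]
with $C$ independent of $\eps$ and $\Lambda$. Choosing $\eps$ small and then $\Lambda$ large yields a contradiction. Thus $f(t,x_0,v)\ge\frac12ce^{-\Lambda T}$ for all $t<T$ and all $v$ in a fixed ball. The constants can be chosen uniformly for $r\in J$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{c:radial} and \ref{c:planar}]
Let $\mathfrak h=f\log(f/\cM)-f+\cM$. We have $f\log_+f\le\mathfrak h+f$, and Young's inequality gives $\frac14f\vv^2\le\mathfrak h+\cM e^{\vv^2/4}$. So a solution of finite entropy satisfies \eqref{e:natural} on every bounded shell. Likewise, \eqref{e:equi} holds for subsets $E$ of any fixed ball in $\R^3$.

In the setting of Corollary \ref{c:radial}, let $J=[r_3,r_4]$ with $r_3>r_*$. Pick $r'\in(r_*,r_3)$ and a smooth cutoff $\chi$ that equals $1$ on $B_{r'}$ and is supported in $B_{r_3}$. By the continuity equation and the energy bound, $\iint\chi f\dd v\dd x$ is Lipschitz in $t$, so it has a limit as $t\to T$. This limit is positive because $r'>r_*$. By \eqref{e:equi}, the first condition in \eqref{e:sides} then holds for small $r_1>0$. By Jensen's inequality, a region of volume $V$ with mass at most $V/2$ contributes at least $cV$ to $\mathcal H(f)$. So the second condition in \eqref{e:sides} holds for large $r_2$, and Theorem \ref{t:main} applies.

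For Corollary \ref{c:planar}, we may assume that $f\not\equiv0$. Extend $f$ periodically, take $J$ to be one period, and let $I$ contain a further period on each side of $J$. Then \eqref{e:sides} follows from the conservation of mass.
\end{proof}

\end{document}
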